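# Unitary Equivalence and Casimir Operators for Tensor Products of Positive and Negative Energy Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact, simple, simply connected Lie group. We consider the unitary representations of its loop group obtained by tensoring an irreducible positive energy representation of level $k$ with the conjugate of one of level $l$. For large $k$ and $l$ we classify them up to unitary equivalence: of the two highest weights only their difference modulo the root lattice survives. For $SU(2)$ this holds whenever $(k,l)\neq(1,1)$. If the difference lies in the root lattice, the representation is of type III, it has Casimir operators without eigenvectors, and it admits no Sugawara construction. An appendix transfers the classification to Krichever–Novikov algebras of arbitrary genus.

## 1. Introduction

The Sugawara construction and the Casimir operator express the rigidity of highest weight representations of an affine algebra. By the first, the vector fields act through operators built from the currents. The second acts by a scalar which is computed from the weight. Schlichenmaier and Sheinman [SS] carried both over to the current algebras of Krichever and Novikov [KN] on Riemann surfaces of any genus. They also observed that, outside the graded situation, it is unclear whether a Casimir operator has an eigenvector.

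The operator formalism of [KN] involves both incoming and outgoing states, whereas the modules of [SS] are of one kind only. In this article we study the unitary representations in which the two kinds are combined. They are the first ones to consider beyond positive energy. We show that for them the rigidity breaks down as far as the centre of the group allows.

We recall the objects. Let $\mathfrak g$ be the complexified Lie algebra of $G$, with highest root $\theta$, root lattice $Q$, half-sum of positive roots $\rho$ and dual Coxeter number $h^\vee$. The invariant form is normalized by $(\theta|\theta)=2$. The irreducible positive energy representations $H_k(\lambda)$ of level $k\ge1$ are labelled by the set $P_k$ of dominant weights with $(\lambda|\theta)\le k$. The lowest eigenvalue of the Sugawara operator $L_0$ on $H_k(\lambda)$ is

$$h_k(\lambda)=\frac{(\lambda+2\rho\,|\,\lambda)}{2(k+h^\vee)}.\tag{1-1}$$

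For $\lambda\in P_k$ and $\mu\in P_l$, the centrally extended loop group acts diagonally on

$$H_k(\lambda)\otimes\overline{H_l(\mu)},\tag{1-2}$$

with level $k-l$. Call this representation $\Pi_{(\lambda,\mu)}$. For $k=l$ and $\lambda=\mu$ it is the action by conjugation on Hilbert–Schmidt operators.

For the unitary group of a Hilbert space, the product of a holomorphic and an antiholomorphic irreducible tensor representation is irreducible and determines its factors (Kirillov [Ki], Olshanski [O]). One might expect the same for (1-2). Our main result, Theorem 5.2, is that for all sufficiently large $k$ and $l$

$$\Pi_{(\lambda,\mu)}\cong\Pi_{(\lambda',\mu')}\quad\Longleftrightarrow\quad\lambda-\mu\equiv\lambda'-\mu'\pmod Q.\tag{1-3}$$

Thus there are only as many classes as the centre of $G$ has elements. For $E_8$, $F_4$ and $G_2$ all products of given large levels are one and the same representation. For $SU(N)$ we obtain (1-3) under an explicit condition, which on the diagonal $k=l$ reads $k\ge N$.

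The mechanism is governed by the eigenvalues (1-1). It operates as soon as there is a non-zero weight $\nu\in P_k\cap P_l$ with

$$h_k(\nu)+h_l(\nu)<\tfrac12.\tag{1-4}$$

Under this condition $\Pi_{(0,0)}$ is of type III, and so contains no irreducible representation. It has self-adjoint Casimir operators without eigenvectors. No diffeomorphism of the circle other than the identity can be implemented inside the von Neumann algebra of the currents (Theorem 6.1).

Several ideas come from earlier work. Primary fields are those of Tsuchiya and Kanie [TK]. Passing from smeared primary fields to bounded local intertwiners by polar decomposition is Wassermann's method [W]. We use Connes fusion in the form given by Gui [Gu1], [Gu2]. Jäkel and Tanimoto [JT] showed, for the $U(1)$ current, that charged fields of small dimension remain operators at sharp time. Type III representations of path groups, of a different kind, were found in [AHTV]. We know of no earlier classification of the representations (1-2).

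The set-up is described in *Section 2*. In *Section 3* we obtain from (1-4) a localized unitary intertwiner between $\Pi_{(0,0)}$ and $\Pi_{(\nu,\nu)}$. The two propositions on which this rests are proved in *Section 4*. The first is an estimate derived from the Sugawara formula. The second shows that the braiding of the fields rules out a trace on the local commutant. *Section 5* contains the classification and *Section 6* the results on Casimir operators. Higher genus and the multi-point situation are treated in the *Appendix*.

We do not determine what happens at the levels where (1-4) has no solution, and we do not claim that this bound is sharp. We also leave open whether $\Pi_{(0,0)}$ is a factor representation.

## 2. The General Set-Up

An *interval* is a non-empty, non-dense, connected open set $I\subset S^1$. The interior of its complement is denoted by $I'$. The *dilations* $\delta_I(s)$ of $I$ form the one-parameter group of Möbius transformations preserving $I$.

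Let $\mathcal G$ be the universal central extension of $C^\infty(S^1,G)$ by the circle, and $\mathcal G_I$ the preimage of the loops supported in $I$. If $I\cup J=S^1$, then $\mathcal G_I$ and $\mathcal G_J$ generate $\mathcal G$.

We write $x(n)$ for the action of $x\otimes z^n$, and $V_\lambda\subset H_k(\lambda)$ for the subspace of lowest energy. The *degree* of an eigenvector of $L_0$ is its eigenvalue minus $h_k(\lambda)$. If $u_a$ is an orthonormal basis of $\mathfrak g$ with $u_a(n)^*=u_a(-n)$, then

$$2(k+h^\vee)L_0=\sum_a u_a(0)^2+2\sum_{p\ge1}\sum_a u_a(-p)u_a(p).\tag{2-1}$$

We use the following known facts.

**(A)** [PS], [GW]. The group $\mathcal G$ acts irreducibly on $H_k(\lambda)$ by a unitary representation $\pi$. It preserves the Fréchet space of smooth vectors of $L_0$, and its orbit maps in this space are continuous. The subgroups $SU(2)$ of the simple affine roots act locally finitely on the finite energy vectors. Together with the centre they generate a dense subgroup of $\mathcal G$.

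The Sugawara operators integrate to a projective representation $U$ of $\mathrm{Diff}_+(S^1)$ with $U(g)\pi(\gamma)U(g)^*=\pi(g\cdot\gamma)$. On the universal cover of the Möbius group $U$ is a true representation, and $L_0$ generates the rotations.

**(B)** [GF], [W], [TL]. The algebras $A_k(I)=\pi(\mathcal G_I)''$ on $H_k(0)$ are type III factors, and $A_k(I')=A_k(I)'$ (Haag duality). On every $H_k(\lambda)$ the action of $\mathcal G_I$ extends to a normal representation of $A_k(I)$, again denoted by $\pi$. The algebras $A_k(I)$ and $A_k(I')$ together act irreducibly on $H_k(\lambda)$. Every non-zero finite energy vector is cyclic for $A_k(I)$ (Reeh–Schlieder).

**(C)** [Gu1, Chapters 2 and 3]. Two representations $K,H$ of the net $A_k$ have a Connes fusion product $K\boxtimes H$. Let $\tilde I$ be a lift of $I$ to the universal cover of $S^1$, and let $W:H_k(0)\to K$ be a bounded operator intertwining $A_k(I')$. Then there is a bounded operator $\Lambda(W,\tilde I):H\to K\boxtimes H$ intertwining $A_k(I')$. It is linear in $W$, it does not change when $\tilde I$ is enlarged, and it is unitary if $W$ is. For $a,b\in A_k(I)$ and $g$ in the cover of the Möbius group,

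$$\Lambda(W_1,\tilde I)^*\Lambda(W_2,\tilde I)=\pi(W_1^*W_2),\qquad\Lambda(\pi(a)Wb,\tilde I)=\pi(a)\Lambda(W,\tilde I)\pi(b),\tag{2-2}$$

$$U(g)\Lambda(W,\tilde I)U(g)^*=\Lambda(U(g)WU(g)^*,g\tilde I).\tag{2-3}$$

The product $H_k(\nu)\boxtimes H_k(\lambda)$ decomposes according to the usual fusion rules of level $k$ [Gu2, Theorem I]. We write $\lambda'\subset\nu\boxtimes\lambda$ if $\lambda'$ occurs in it, and $\lambda^*$ for the dual weight.

Now fix $k$ and $l$. A *sector* is a pair $\sigma=(\lambda,\mu)\in P_k\times P_l$, and $0$ stands for $(0,0)$. Let $\mathcal H_\sigma$ be the space (1-2). It carries a representation $\pi_\sigma$ of $\mathcal G\times\mathcal G$, whose restriction to the diagonal is $\Pi_\sigma$, and the diagonal action $U_\sigma$ of the diffeomorphisms. Let $\Omega\in\mathcal H_0$ be the product of the two vacuum vectors and $\omega$ its vector state.

In a non-trivial irreducible positive energy representation of the covered Möbius group, the dilations have absolutely continuous spectrum. Hence

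$$U_\sigma(\delta_I(s))\text{ has absolutely continuous spectrum, except on }\mathbb C\Omega\subset\mathcal H_0.\tag{2-4}$$

Put $\mathcal A(I)=A_k(I)\,\bar\otimes\,\overline{A_l(I)}$. Haag duality and the irreducibility statement in (B) hold for these algebras too.

So does (C), with the fusion product taken in each factor. Indeed, by (B) there is a unitary $u=u_k\otimes\bar u_l:\mathcal H_0\to\mathcal H_\tau$ intertwining $\mathcal A(I')$. By Haag duality every intertwiner of $\mathcal A(I')$ has the form $W=uw$ with $w\in\mathcal A(I)$. We put $\Lambda(W)=(\Lambda(u_k)\otimes\overline{\Lambda(u_l)})\,\pi(w)$. This does not depend on $u$, and (2-2) and (2-3) follow by normality.

Let $\mathcal B_\sigma(I)=\pi_\sigma(\mathcal A(I'))'$. It contains the copy $\pi_\sigma(\mathcal A(I))$ of $\mathcal A(I)$. The dilations of $I$ act on it by $\alpha_s=\operatorname{Ad}U_\sigma(\delta_I(s))$.

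**Lemma 2.1.** *There is a faithful normal conditional expectation $E_I:\mathcal B_\sigma(I)\to\mathcal A(I)$ such that the faithful state $\omega_I=\omega\circ E_I$ satisfies*

$$\frac1T\int_0^T\alpha_s(b)\,ds\longrightarrow\omega_I(b)\,1\quad\text{strongly, for all }b\in\mathcal B_\sigma(I).\tag{2-5}$$

*In particular, only the scalars are invariant under the dilations.*

*Proof.* The product $\mathcal H_\sigma\boxtimes\mathcal H_{\sigma^*}$ contains $\mathcal H_0$ exactly once. Let $R$ be the embedding, and let $u:\mathcal H_0\to\mathcal H_\sigma$ be a unitary intertwining $\mathcal A(I')$. By (2-2),

$$\iota(b)=\Lambda(bu,\tilde I)\Lambda(u,\tilde I)^*$$

is a normal representation of $\mathcal B_\sigma(I)$ which does not depend on $u$. It extends the action of $\mathcal A(I)$ and commutes with $\mathcal A(I')$. By (2-3) it is covariant under the dilations.

By Haag duality, $E_I(b)=R^*\iota(b)R$ is a normal conditional expectation onto $\mathcal A(I)$. Its support projection commutes with $\mathcal A(I)$ and with $\mathcal A(I')$, and so equals $1$. Thus $E_I$ and $\omega_I$ are faithful, and $R\Omega$ is separating for $\iota(\mathcal B_\sigma(I))$.

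By (2-4), the multiples of $R\Omega$ are the only dilation invariant vectors. The mean ergodic theorem gives (2-5) on the vector $R\Omega$. Since this vector is separating and the averages are bounded, (2-5) follows. ∎

Denote by $X_I(\sigma,\sigma')$ the space of bounded operators $\mathcal H_\sigma\to\mathcal H_{\sigma'}$ which intertwine both $\mathcal A(I')$ and the diagonal action of $\mathcal G$. We call them *local intertwiners*, and use the same notation for sums of sectors. These spaces grow with $I$ and are Möbius covariant. The *local commutants* are

$$\mathcal N_\sigma(I)=X_I(\sigma,\sigma)\subset\mathcal B_\sigma(I),\qquad\mathcal N(I)=\mathcal N_0(I)\subset\mathcal A(I).$$

**Lemma 2.2.** *If $W\in X_I(0,\tau)$, then $\Lambda(W,\tilde I)\in X_I(\sigma,\tau\boxtimes\sigma)$. Moreover $\pi_\sigma(\mathcal N(I))\subset\mathcal N_\sigma(I)$.*

*Proof.* Choose an interval $J$ containing the closure of $I$. For $\gamma\in\mathcal G_J$ we have $\Pi_0(\gamma)\in\mathcal A(J)$, so by (2-2) the operator $\Lambda(W,\tilde I)$ intertwines $\gamma$. It also intertwines $\mathcal G_{I'}$, and these two groups generate $\mathcal G$. The second statement is proved in the same way. ∎

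The next lemma is of a familiar kind (cf. [St]). We include the argument.

**Lemma 2.3.** *Let $\mathcal M$ be a von Neumann algebra on a separable space, with a faithful normal state $\omega$. Suppose a group of $\omega$-preserving automorphisms fixes only the scalars. Then $\mathcal M$ is of type III or $\omega$ is a trace.*

*Proof.* The type III part is cut out by an invariant projection, so we may assume that $\mathcal M$ is semifinite. Write $\omega=\operatorname{tr}(D\,\cdot)$. The density $D$ is unique up to a positive central factor.

The centre $Z$ and $D$ generate an abelian algebra, which we regard as a probability space by means of $\omega$. Let $F$ be the conditional distribution function of $D$ given $Z$, evaluated at $D$. It is unchanged when $D$ is multiplied by a positive central factor. Hence $F$ is fixed by the group and is constant.

This forces the conditional distribution of $D$ to be a point mass almost surely. So $D$ is affiliated with $Z$, and $\omega$ is a trace. ∎

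## 3. The Local Intertwiners

**Definition.** A weight $\nu\in P_k\cap P_l$ is called *light* if $\nu\ne0$ and (1-4) holds.

If $\nu$ is light, so is $\nu^*$. Every fixed non-zero dominant weight is light for large $k$ and $l$. In this section and the next, $\nu$ is a light weight and $\tau=(\nu,\nu)$.

**Proposition 3.1.** *There are vectors $\xi_f\in\mathcal H_\tau$, for $f=\sum f_mz^m\in C^\infty(S^1)$, with the following properties.*

1. *$\langle\xi_f,\xi_g\rangle=\sum_m c_mf_m\bar g_m$, where $c_0>0$ and $c_m\to0$ as $|m|\to\infty$.*
2. *If $f$ is supported in $I$, then $\xi_f$ lies in the closure of $X_I(0,\tau)\Omega$.*

The proof is postponed to Section 4. We first draw two consequences.

**Lemma 3.1.**

1. *There are intervals $I_1,I_2$ with disjoint closures, and $W_j\in X_{I_j}(0,\tau)$, such that $\omega(W_1^*W_2)\ne0$.*
2. *For every $I$, the support projections of the elements of $X_I(0,\tau)$ have supremum $1$, and so do their range projections.*

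*Proof.* If (1) failed, Proposition 3.1 would show that the distribution $\sum c_mz^m$ is supported at $z=1$. Then $c_m$ would be a polynomial in $m$. This is incompatible with $c_0>0$ and $c_m\to0$.

By (1) and Möbius covariance, $X_I(0,\tau)\ne0$ for every $I$. The two suprema in (2) are therefore non-zero projections in $\mathcal N(I)$ and $\mathcal N_\tau(I)$ respectively. They are dilation invariant, so they equal $1$ by Lemma 2.1. ∎

To pass from these partial intertwiners to a unitary one, we have to know the type of the local commutant.

**Proposition 3.2.** *The algebra $\mathcal N(I)$ is of type III.*

This too is proved in Section 4.

**Theorem 3.1.** *Let $\nu$ be light. For every interval $I$ the space $X_I(0,\tau)$ contains a unitary operator. For every sector $\sigma$, the diagonal representations of $\mathcal G$ on $\mathcal H_\sigma$ and on $\mathcal H_\tau\boxtimes\mathcal H_\sigma$ are unitarily equivalent.*

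*Proof.* In the von Neumann algebra $X_I(0\oplus\tau,0\oplus\tau)$ consider the projections onto $\mathcal H_0$ and $\mathcal H_\tau$. By Lemma 3.1(2) both have central support $1$.

The first is properly infinite by Proposition 3.2. The second is properly infinite because, by Lemma 2.2, $\mathcal N_\tau(I)$ contains a unital copy of $\mathcal N(I)$. The Hilbert spaces are separable, so the two projections are equivalent. This gives a unitary $W\in X_I(0,\tau)$.

By (C) and Lemma 2.2, $\Lambda(W,\tilde I)$ is the required equivalence. ∎

## 4. The Proof of Proposition 3.1 and Proposition 3.2

Let $Y$ be the irreducible $G$-module with highest weight $\nu$ or $\nu^*$. A *primary field* is a family of maps $\chi(y,n)$, for $y\in Y$ and $n\in\mathbb Z$, from the finite energy vectors of $H_k(\alpha)$ to those of $H_k(\beta)$. They are linear in $y$, lower the degree by $n$, and satisfy

$$[x(p),\chi(y,n)]=\chi(xy,n+p).\tag{4-1}$$

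The adjoints $\chi(y,-n)^*$ form a primary field for the conjugate module $\overline Y$.

**Lemma 4.1.** *For $a\in V_\alpha$ we have $\|\chi(y,-n)a\|^2=O(n^{2h-1})$ as $n\to\infty$, where $h=h_k(\nu)$.*

*Proof.* Define $T_n$ on $Y\otimes V_\alpha$ by $T_n(y\otimes a)=\chi(y,-n)a$, so that $T_n=0$ for $n<0$. By (4-1),

$$x(0)T_n=T_n(x\otimes1+1\otimes x),\qquad x(p)T_n=T_{n-p}(x\otimes1)\quad(p\ge1).$$

Put $\kappa=k+h^\vee$, $t_n=\operatorname{tr}T_n^*T_n$ and $s_n=t_0+\dots+t_n$. We insert (2-1) between $T_n^*$ and $T_n$ and take the trace. The Casimir element of $\mathfrak g$ acts on $Y$ by $2\kappa h$. Writing $C$ for its action on $Y\otimes V_\alpha$, we get

$$2\kappa\,(n+h_k(\beta))\,t_n=\operatorname{tr}(C\,T_n^*T_n)+4\kappa h\,s_{n-1}.$$

Hence $(n-b)t_n\le2h\,s_{n-1}$ with $b=\|C\|/2\kappa$. For $n>b$ this gives $s_n\le\big(1+\frac{2h}{n-b}\big)s_{n-1}$. Thus $s_n=O(n^{2h})$, and then $t_n=O(n^{2h-1})$. ∎

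### Proof of Proposition 3.1

Put $V=V_\nu$. There is a primary field $\varphi(v,n)$ from $H_k(0)$ to $H_k(\nu)$ with $\varphi(v,0)\Omega_k=v$, where $\Omega_k$ is the vacuum vector ([TK], [FZ]). Let $\psi(v,n)$ be the corresponding field of level $l$. For $z\in S^1$ put $\varphi(v,z)=\sum_n\varphi(v,n)z^{-n}$.

Fix a unit vector $w\in V$. By Lemma 4.1, applied to $\varphi$ and to its adjoint, the formal vectors $\varphi(v,z)\Omega_k$ and $\varphi(v,z)^*w$ have components of polynomial growth. They are therefore continuous functionals on the smooth vectors.

**Lemma 4.2.** *For all $\gamma\in\mathcal G$ and $z\in S^1$,*

$$\langle\varphi(v,z)\Omega_k,\pi(\gamma)^{-1}w\rangle=\langle\pi(\gamma)\Omega_k,\varphi(\gamma(z)v,z)^*w\rangle.\tag{4-2}$$

*Proof.* For finite energy vectors $a,b$ the expression $\langle\varphi(v,z)a,b\rangle$ is a finite sum. By (4-1) it is invariant under the Lie algebra of polynomial loops, which acts on $v$ by evaluation at $z$. By local finiteness it is invariant under the subgroups $SU(2)$ in (A). It is clearly invariant under the centre.

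Taking $a=\Omega_k$ and $b=\pi(\gamma)^{-1}w$, we obtain (4-2) on a dense subgroup. By (A), both sides are continuous in $\gamma$. ∎

The same identity holds for $\psi$. Let $v_i$ be an orthonormal basis of $V$, and put

$$\Phi_{n,n'}=\sum_i\varphi(v_i,n)\otimes\overline{\psi(v_i,n')},\qquad\zeta=w\otimes\bar w\in\mathcal H_\tau.$$

We define

$$\xi_f=\sum_{n,n'\le0}f_{n-n'}\,\Phi_{n,n'}\Omega,\qquad\eta_f=\sum_{n,n'\ge0}\overline{f_{n-n'}}\;\Phi_{n,n'}^*\zeta.\tag{4-3}$$

In each series the terms are mutually orthogonal. By Lemma 4.1, $\|\Phi_{n,n'}\Omega\|^2$ and $\|\Phi_{n,n'}^*\zeta\|^2$ are bounded by a constant times

$$(1+|n|)^{2h_k(\nu)-1}\,(1+|n'|)^{2h_l(\nu)-1}.$$

Both exponents are negative, and by (1-4) their sum is less than $-1$. Hence the sums of these bounds over $n-n'=m$ are bounded uniformly in $m$. By dominated convergence they tend to $0$ as $|m|\to\infty$.

So both series in (4-3) converge in the Hilbert space. Statement (1) holds with

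$$c_m=\sum_{n-n'=m}\|\Phi_{n,n'}\Omega\|^2,\qquad c_0\ge\dim V.$$

Now let $f$ be supported in $I$. Let $K\subset\mathcal G\times\mathcal G$ be the group of pairs $g=(\gamma_1,\gamma_2)$ whose underlying loops agree on $I$. It contains the diagonal and $\mathcal G_{I'}\times\mathcal G_{I'}$.

For $g\in K$, multiply (4-2) for $(\varphi,\gamma_1,v_i)$ by the complex conjugate of (4-2) for $(\psi,\gamma_2,v_i)$, and sum over $i$. For $z\in I$ the vectors $\gamma_1(z)v_i=\gamma_2(z)v_i$ again form an orthonormal basis, so the matrix $\gamma_1(z)$ drops out. Integration against $f$ gives $\langle\pi_\tau(g)\xi_f,\zeta\rangle=\langle\pi_0(g)\Omega,\eta_f\rangle$. Since $K$ is a group,

$$\langle\pi_\tau(g)\xi_f,\pi_\tau(g')\zeta\rangle=\langle\pi_0(g)\Omega,\pi_0(g')\eta_f\rangle\qquad(g,g'\in K).\tag{4-4}$$

Consider the closed span of the vectors $\pi_0(g)\Omega\oplus\pi_\tau(g)\xi_f$, $g\in K$. By the Reeh–Schlieder property, $\pi_0(K)\Omega$ and $\pi_\tau(K)\zeta$ are total. By (4-4), the span contains no non-zero vector of the form $0\oplus\xi$. It is therefore the graph of a closed, densely defined operator $S$. This operator intertwines $K$, and $S\Omega=\xi_f$.

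The bounded operators $S\,1_{[0,r]}(|S|)$ belong to $X_I(0,\tau)$, and their values at $\Omega$ tend to $\xi_f$ as $r\to\infty$. This proves (2). ∎

### Proof of Proposition 3.2

Put $\sigma=\tau^*=(\nu^*,\nu^*)$.

**Lemma 4.3.** *The rotation by $2\pi$ does not act as a scalar on $\mathcal H_\tau\boxtimes\mathcal H_\sigma$.*

*Proof.* One of $h_k(\nu)$, $h_l(\nu)$ is less than $\frac14$. By symmetry we may assume it is the first. We claim that $(\nu|\theta)<k$.

Suppose that $(\nu|\theta)=k$. Then $(\nu|\nu)\ge k^2/2$. The positive roots include $\theta$ and $h^\vee-2$ pairs with sum $\theta$, so $(\nu|2\rho)\ge(h^\vee-1)k$. Hence

$$h_k(\nu)\ge\frac{k(k+2h^\vee-2)}{4(k+h^\vee)}\ge\frac14,$$

a contradiction.

Thus $k\ge2$, and $\nu$ has at least two non-zero affine Dynkin labels at level $k$. The multiplicity of $\nu$ in $\theta\boxtimes\nu$ is the number of these labels minus one [UW]. Therefore $\theta\subset\nu\boxtimes\nu^*$ at level $k$.

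So $\tau\boxtimes\sigma$ contains $(0,0)$ and $(\theta,0)$. The rotation by $2\pi$ acts differently on these two, because $h_k(\theta)=h^\vee/(k+h^\vee)$ is not an integer. ∎

Suppose that $\mathcal N(I)$ is not of type III. By Lemma 2.3 and Möbius covariance, $\omega$ is then a trace on $\mathcal N(J)$ for every interval $J$. Take $I_1,I_2,W_1,W_2$ as in Lemma 3.1(1). Let $J_+$ and $J_-$ be intervals containing $I_1\cup I_2$, where $J_+$ contains one of the two gaps between $I_1$ and $I_2$, and $J_-$ contains the other.

**Claim.** *The states $\omega_{J_+}$ and $\omega_{J_-}$ of the sector $\sigma$ agree on $\mathcal N_\sigma(J_+)\cap\mathcal N_\sigma(J_-)$.*

*Proof.* Apply Lemma 3.1(2) to $\nu^*$. By polar decomposition and a maximality argument, there are non-zero partial isometries $Y_j\in X_{I_1}(0,\sigma)$ with $\sum_jY_jY_j^*=1$. Define a normal weight on the bounded operators of $\mathcal H_\sigma$ by

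$$t(b)=\sum_j\omega(Y_j^*bY_j).$$

Let $J\supset I_1$ be an interval and $W\in X_J(0,\sigma)$. As $Y_j^*W\in\mathcal N(J)$, the trace property gives

$$t(WW^*)=\sum_j\omega(W^*Y_jY_j^*W)=\omega(W^*W).$$

Let $Y'_j\in X_J(0,\sigma)$ be any other family with $\sum_jY_j'Y_j'^*=1$, and let $b\in\mathcal N_\sigma(J)$ be positive. Taking $W=b^{1/2}Y_j'$ and summing, we find $t(b)=\sum_j\omega(Y_j'^*bY_j')$. The dilations of $J$ carry one such family to another and preserve $\omega$. Hence $t$ is dilation invariant on $\mathcal N_\sigma(J)$.

For $b=Y_1Y_1^*$ we have $t(b)<\infty$ and $\omega_J(b)>0$. By (2-5) and lower semicontinuity, $t(1)<\infty$. So $t$ is a normal functional, and (2-5) gives $t=t(1)\,\omega_J$ on $\mathcal N_\sigma(J)$. Since $t$ does not depend on $J$, the claim follows. ∎

Choose lifts such that $\tilde J_+\supset\tilde I_1\cup\tilde I_2$ and $\tilde J_-\supset\tilde I_1\cup(\tilde I_2-2\pi)$. This is possible after interchanging $J_+$ and $J_-$ if necessary. We evaluate both states on

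$$b=\Lambda(W_1,\tilde I_1)^*\Lambda(W_2,\tilde I_2),$$

which acts on $\mathcal H_\sigma$.

Working in $\tilde J_+$, we see from Lemma 2.2 and (2-2) that $b\in\mathcal N_\sigma(J_+)$ and

$$\omega_{J_+}(b)=\omega(W_1^*W_2)\ne0.\tag{4-5}$$

To work in $\tilde J_-$, apply (2-3) to the rotation by $2\pi$. This rotation is a scalar on $\mathcal H_0$, $\mathcal H_\tau$ and $\mathcal H_\sigma$. Hence

$$\Lambda(W_2,\tilde I_2)=M\,\Lambda(W_2,\tilde I_2-2\pi),$$

where the unitary $M$ is a scalar multiple of the rotation by $2\pi$ on $\mathcal H_\tau\boxtimes\mathcal H_\sigma$. It lies in the algebra $\mathcal E$ of operators which commute with all the local algebras on this space. Thus

$$b=\Lambda(W_1,\tilde J_-)^*\,M\,\Lambda(W_2,\tilde J_-)\in\mathcal N_\sigma(J_-).$$

Write $W_j=uw_j$, where $u:\mathcal H_0\to\mathcal H_\tau$ is a unitary intertwining $\mathcal A(J_-')$, and $w_j\in\mathcal A(J_-)$. For $e\in\mathcal E$ put

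$$c(e)=E_{J_-}\big(\Lambda(u,\tilde J_-)^*\,e\,\Lambda(u,\tilde J_-)\big)\in\mathcal A(J_-).$$

By (2-2) and the bimodule property of $E_{J_-}$, the operator $c(e)$ commutes with $u^*\pi_\tau(\mathcal A(J_-))u$. So $u\,c(e)\,u^*$ commutes with both $\mathcal A(J_-)$ and $\mathcal A(J_-')$ on $\mathcal H_\tau$, and $c(e)$ is a scalar.

Thus $c$ is a faithful state on $\mathcal E$, and $E_{J_-}(b)=w_1^*\,c(M)\,w_2$. This gives

$$\omega_{J_-}(b)=c(M)\,\omega(W_1^*W_2).\tag{4-6}$$

By the Claim, (4-5) and (4-6), we have $c(M)=1$. A unitary on which a faithful state takes the value $1$ is the identity. This contradicts Lemma 4.3. ∎

## 5. The weights of the representations

We now determine how much of the pair of highest weights is remembered by $\Pi_\sigma$.

**Theorem 5.1.** *Let $\nu$ be light. If $\lambda'\subset\nu\boxtimes\lambda$ at level $k$ and $\mu'\subset\nu\boxtimes\mu$ at level $l$, then $\Pi_{(\lambda,\mu)}$ and $\Pi_{(\lambda',\mu')}$ are unitarily equivalent.*

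*Proof.* Put $\sigma=(\lambda,\mu)$ and $\sigma'=(\lambda',\mu')$. Since $\sigma'\subset\tau\boxtimes\sigma$, Theorem 3.1 shows that $\Pi_{\sigma'}$ is equivalent to a subrepresentation of $\Pi_\sigma$.

By Frobenius reciprocity $\sigma\subset\tau^*\boxtimes\sigma'$, and $\nu^*$ is light. So the same holds with $\sigma$ and $\sigma'$ interchanged. The Schröder–Bernstein theorem for unitary representations gives the result. ∎

**Theorem 5.2.** *There is a number $k_0$, depending only on $G$, such that the following holds for $k,l\ge k_0$. The representations $\Pi_{(\lambda,\mu)}$ and $\Pi_{(\lambda',\mu')}$ are unitarily equivalent if $\lambda-\mu\equiv\lambda'-\mu'\pmod Q$, and disjoint otherwise.*

*Representations belonging to different pairs $(k,l)$ are always disjoint.*

*Proof.* We start with disjointness. The centre of $G$ acts in $\Pi_{(\lambda,\mu)}$ by the character $\lambda-\mu$ modulo $Q$, and the central circle of $\mathcal G$ acts by $k-l$.

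To recover $k+l$, let $x\ne0$ be a hermitian element of the Cartan subalgebra, and put

$$\gamma_n=\exp\Big(\tfrac{i}{\sqrt n}\,\big(x(n)+x(-n)\big)\Big).$$

The Heisenberg relations give $\langle\pi(\gamma_n)a,b\rangle=e^{-k(x|x)/2}\langle a,b\rangle$ for vectors $a,b\in H_k(\lambda)$ of degree less than $n$. Hence $\Pi_\sigma(\gamma_n)$ tends weakly to the scalar $e^{-(k+l)(x|x)/2}$. This proves both statements on disjointness.

For the equivalences, let $\mathcal D$ be the set of sectors $\delta$ such that $\Pi_\sigma\cong\Pi_{\sigma'}$ whenever $\sigma'\subset\delta\boxtimes\sigma$. By associativity, $\mathcal D$ contains every constituent of a product of its elements. By Theorem 5.1 it contains $(\nu,\nu)$ for every light $\nu$.

We use two standard properties of the fusion rules. For fixed weights and large level they agree with the tensor product rules of $G$. Moreover $\alpha+\beta\subset\alpha\boxtimes\beta$ whenever $\alpha+\beta\in P_k$.

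Let $d$ be the order of the centre of $G$. Let $\Sigma$ be the finite set of weights in $Q$ which are sums of at most $d$ fundamental weights. The adjoint representation is faithful modulo the centre, so each element of $\Sigma$ occurs in one of its tensor powers. Choose $k_0$ so large that for $k,l\ge k_0$:

- the fundamental weights and $\theta$ are light;
- $\theta\subset\theta\boxtimes\theta$ at both levels;
- each element of $\Sigma$ occurs in a fusion power of $\theta$ at both levels.

Then $(\theta,0)$ and $(0,\theta)$ occur in $(\theta,\theta)\boxtimes(\theta,\theta)$, so they lie in $\mathcal D$.

Among any $d$ fundamental weights, repetitions allowed, some non-empty subfamily has its sum in $Q$. Hence every $\alpha\in P_k\cap Q$ is a sum of elements of $\Sigma$, and it occurs in their fusion product. The same holds at level $l$. It follows that

$$(P_k\cap Q)\times(P_l\cap Q)\subset\mathcal D.\tag{5-1}$$

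Finally let $\sigma=(\lambda,\mu)$ and $\sigma'=(\lambda',\mu')$ with $\lambda-\mu\equiv\lambda'-\mu'$. Every class modulo $Q$ contains $0$ or a fundamental weight. Choose such a weight $\nu\equiv\lambda'-\lambda$, and a constituent $\sigma_1\subset(\nu,\nu)\boxtimes\sigma$. Then $\Pi_\sigma\cong\Pi_{\sigma_1}$.

Both components of $\sigma_1$ are congruent to those of $\sigma'$. So any constituent $\delta$ of $\sigma'\boxtimes\sigma_1^*$ lies in the set (5-1), and $\sigma'\subset\delta\boxtimes\sigma_1$. Hence $\Pi_{\sigma_1}\cong\Pi_{\sigma'}$. ∎

**Example.** Let $G=SU(N)$, and let $\nu$ be the highest weight of the defining representation. It is light precisely when

$$\frac1{k+N}+\frac1{l+N}<\frac N{N^2-1}.\tag{5-2}$$

At every level, $0$ occurs in the $N$-th fusion power of $\nu$, and each admissible weight in $Q$ occurs in a power divisible by $N$. So the powers of $(\nu,\nu)$ already yield (5-1), and they meet every class of the form $(\beta,\beta)$ modulo $Q$.

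The classification (1-3) therefore holds whenever (5-2) does. For $k=l$ this means $k\ge N$. For $SU(2)$ it means $(k,l)\ne(1,1)$, so the $(k+1)(l+1)$ products fall into exactly two classes.

## 6. The Casimir operators and their eigenvalues

Let $\mathcal C_\sigma=\Pi_\sigma(\mathcal G)'$. Its elements are the bounded Casimir operators of the currents. In [SS, Section 6] a Casimir operator is also required to commute with an adjoined vector field, which in the classical case generates the rotations. Accordingly, let $\mathcal C^d_\sigma\subset\mathcal C_\sigma$ be the subalgebra commuting with the rotations.

**Theorem 6.1.** *Suppose that a light weight exists.*

1. *For every $\sigma$, the algebra $\mathcal C_\sigma$ contains a unital subalgebra of type III. In particular it contains a self-adjoint operator without eigenvectors.*
2. *The representation $\Pi_0$ is of type III.*

*Suppose moreover that $\Pi_\sigma\cong\Pi_0$. In the range of Theorem 5.2 this means $\lambda-\mu\in Q$.*

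3. *The algebra $\mathcal C^d_\sigma$ has no minimal projections. So it too contains a self-adjoint operator without eigenvectors, and $\mathcal H_\sigma$ has no irreducible subrepresentation even after the rotations are adjoined.*
4. *If $g\in\mathrm{Diff}_+(S^1)$ and a unitary $u\in\Pi_\sigma(\mathcal G)''$ satisfy $u\Pi_\sigma(\gamma)u^*=\Pi_\sigma(g\cdot\gamma)$ for all $\gamma$, then $g$ is the identity.*

*Proof.* (1) This follows from Proposition 3.2 and Lemma 2.2.

(2) The vector $\Omega$ is cyclic for $\Pi_0$. Indeed, the operators $x(-n)$ with $n>0$ kill the vacuum of the conjugate factor, so they generate all finite energy vectors of $H_k(0)\otimes\overline{\Omega_l}$. The operators $x(n)$ then generate the rest, by induction on the degree in the second factor.

So $\omega$ is faithful on $\mathcal C_0$. The dilations preserve $\omega$, and by (2-4) they fix only the scalars in $\mathcal C_0$. The state $\omega$ is not a trace, since $\mathcal C_0\supset\mathcal N(I)$. By Lemma 2.3, $\mathcal C_0$ is of type III, and hence so is $\Pi_0(\mathcal G)''$.

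(3) The rotations induce an action of the circle on $\mathcal C_\sigma$. Let $p$ be a minimal projection of $\mathcal C^d_\sigma$. Then the circle fixes only the scalars in $p\,\mathcal C_\sigma p$.

Every eigenoperator in this algebra is therefore a multiple of a unitary, and two eigenoperators of the same weight are proportional. The weights which occur form a subgroup of $\mathbb Z$. So $p\,\mathcal C_\sigma p$ is generated by one unitary and is commutative. This is impossible in an algebra of type III.

(4) The statement depends only on the class of $\Pi_\sigma$, so let $\sigma=0$. The diffeomorphisms which can be implemented in this way form a normal subgroup, because $U_0$ normalizes $\Pi_0(\mathcal G)''$. The group $\mathrm{Diff}_+(S^1)$ is simple [Th]. It thus suffices to exclude $g=\delta_I(1)$.

Suppose that $u$ implements this $g$. Then $u'=u^*U_0(g)$ belongs to $\mathcal C_0$, and $\operatorname{Ad}U_0(g)=\operatorname{Ad}u'$ on $\mathcal C_0$. In particular $u'$ is fixed by $\operatorname{Ad}U_0(g)$. By (2-4), $u'$ is a scalar.

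Hence all of $\mathcal C_0$ is fixed. By (2-4) again, $\mathcal C_0=\mathbb C$, which contradicts (1). ∎

**Remark.** The diffeomorphisms do act on $\mathcal H_\sigma$, by the Sugawara construction in each factor separately. Statement (4) says that this action cannot be recovered from the diagonal currents. This holds at every level $k-l$ in the range of the theorem, not only at the critical one.

## Appendix: Higher genus and the multi-point situation

Let $\Gamma$ be a compact Riemann surface with finitely many in-points and out-points, at least one of each. Let $\mathcal O$ be the algebra of meromorphic functions which are holomorphic outside these points.

As in [KN] and the appendix of [SS], let $C$ be a level line of the harmonic time function. We assume that it contains no critical point. Its components $C_1,\dots,C_r$ are oriented analytic circles. The Krichever–Novikov algebra $\widehat{\mathfrak g}_\Gamma$ is the central extension of $\mathfrak g\otimes\mathcal O$ defined by integration over $C$.

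Parametrize each $C_j$ and attach a sector $\sigma_j=(\lambda_j,\mu_j)$ to it. By restriction to $C$, the algebra $\widehat{\mathfrak g}_\Gamma$ acts with central charge $k-l$ on the smooth vectors of

$$\mathcal H_{\boldsymbol\sigma}=\mathcal H_{\sigma_1}\otimes\dots\otimes\mathcal H_{\sigma_r}.$$

We call a bounded operator $T:\mathcal H_{\boldsymbol\sigma}\to\mathcal H_{\boldsymbol\sigma'}$ an *intertwiner* if

$$\langle Txv,w\rangle=\langle Tv,x^\dagger w\rangle\tag{A-1}$$

for all $x\in\widehat{\mathfrak g}_\Gamma$ and all smooth vectors $v,w$. Here $x^\dagger$ is the formal adjoint, which is a smooth current on $C$.

**Theorem A.1.** *The intertwiners of $\widehat{\mathfrak g}_\Gamma$ are exactly those of the group $\mathcal G^r$. Consequently, for $k,l\ge k_0$ and in every genus, there is a unitary intertwiner $\mathcal H_{\boldsymbol\sigma}\to\mathcal H_{\boldsymbol\sigma'}$ if and only if $\lambda_j-\mu_j\equiv\lambda_j'-\mu_j'\pmod Q$ for all $j$. Each $\mathcal H_{\boldsymbol\sigma}$ carries a self-adjoint Casimir operator of $\widehat{\mathfrak g}_\Gamma$ without eigenvectors.*

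*Proof.* By the maximum principle, every component of $\Gamma\setminus C$ contains a marked point. By Runge's theorem, every function holomorphic near $C$ is then a uniform limit, near $C$, of elements of $\mathcal O$. So $\mathcal O$ is dense in $C^\infty(C)$, and (A-1) extends to all smooth currents on $C$.

For a current $x$ with values in the Lie algebra of $G$, (A-1) says that $\langle Te^{sx}v,e^{sx}w\rangle$ is constant in $s$. Hence $T$ intertwines $\mathcal G^r$. The converse follows by differentiation.

Now apply Theorem 5.2 and Theorem 6.1(1) to each factor. ∎
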